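\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\noin}{\noindent}

\title{Class sums and Burnside's lemma for semisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The central characters of a finite group take algebraic integer values on class sums. The same holds for the Cohen--Westreich class sums of a quasitriangular semisimple Hopf algebra. We show that it fails for semisimple Hopf algebras in general, even for almost cocommutative ones. For smash products $\C^\Gamma\#\C A$ given by a coprime action of an abelian group we determine exactly when it holds. Burnside's lemma on classes and characters of coprime dimensions fails already in dimension $24$. For almost cocommutative Hopf algebras of dimension $d$ we show that the denominators $d$ for central characters and $d^2$ for structure constants cannot be replaced by smaller powers of $d$, and that the structure constants can be irrational.
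\end{abstract}
\maketitle

\section*{Introduction}

Two classical theorems on finite groups rest on one arithmetic fact: a class sum acts on an irreducible representation by an algebraic integer. The first is Frobenius' theorem that character degrees divide the order of the group. The second is Burnside's lemma, which leads to the $p^aq^b$ theorem. It says that if the size of a conjugacy class is prime to the degree of an irreducible character, then either the character vanishes on the class or the class acts by scalars.

Cohen and Westreich \cite{cw} attach conjugacy classes, class sums and a character table to every semisimple Hopf algebra $H$. They prove Burnside's lemma for factorizable $H$ \cite[Lemma 4.3]{cw}, and use it to produce normal left coideal subalgebras of quasitriangular Hopf algebras. The definitions need no $R$-matrix, so it is natural to ask whether the arithmetic needs one. We show that the arithmetic can break down without an $R$-matrix, even when the character algebra is commutative.

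\medskip
For fusion categories the integrality in question is called the Isaacs property. Etingof, Nikshych and Ostrik \cite{eno} proved it for ribbon fusion categories. They also proved a weaker statement, with the global dimension allowed as a denominator, for spherical categories with commutative fusion ring. Burciu and Palcoux \cite{bp} showed that the Extended Haagerup categories are not Isaacs. An integral, group-theoretical example was reported by Alekseyev, Bruns, Dong and Palcoux \cite{abdp}. Thus failure for fusion categories is not new. Here we give examples among Hopf algebras, a criterion for a natural family, and a proof that the bound of \cite{eno} is optimal.

Products of class sums were studied in \cite{cw2}. If $H$ is quasitriangular of dimension $d$, then $d$ times any structure constant is a non-negative integer. This is due to Zhou and Zhu, and was extended to weakly integral braided fusion categories in \cite{bu}. We show that for almost cocommutative $H$ both the rationality and the bound on denominators fail.

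\medskip
These results are negative, and they fall short of the central arithmetic problem, Kaplansky's conjecture that the degrees of $H$ divide $\dim H$. We neither prove nor disprove it. Our explicit examples satisfy it, and they show that Frobenius' proof cannot be carried over as it stands.

\bigskip
In \S 1 we recall the class sums $C_j$, the normalized class sums $\eta_j$ and the known integrality statements. We write $\omega_\chi(C_j)$ for the scalar by which $C_j$ acts on the simple module with character $\chi$, and call $H$ {\bf Isaacs} if all these scalars are algebraic integers.

\medskip
In \S 2 a finite abelian group $A$ acts on a finite group $\Gamma$, and we compute the scalars $\omega_\chi(C_j)$ for $H(\Gamma,A)=\C^\Gamma\#\C A$. Let $\Gamma_f$ be the subgroup of $\Gamma$ fixed by $f\in A$.

\medskip\noin{\bf Theorem \ref{criterion}:} Assume that $|\Gamma|$ and $|A|$ are coprime. Then $H(\Gamma,A)$ is Isaacs if and only if $[\Gamma,f]\cap\Gamma_f=1$ for all $f\in A$.

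\medskip
In \S 3 we take for $\Gamma$ a Heisenberg group. This gives almost cocommutative Hopf algebras $H_\ell$ of dimension $\ell^3(\ell+1)$ with explicit formulas for class sums and their products.

\medskip
In \S 4 we draw the consequences.

\medskip\noin{\bf Theorem \ref{small}:} There is an almost cocommutative semisimple Hopf algebra of dimension $24$ with an irreducible character of degree $3$ that takes the value $\sqrt{-3}$ on a conjugacy class of dimension $2$.

\medskip\noin{\bf Theorem \ref{sharp}:} Let $s\ge0$ be rational, and let $H$ range over all almost cocommutative semisimple Hopf algebras, with $d=\dim H$.

\noin{\rm (i)} The numbers $d^s\omega_\chi(C_j)$ are always algebraic integers if and only if $s\ge1$.

\noin{\rm (ii)} The structure constants of the class sums, multiplied by $d^s$, are always algebraic integers if and only if $s\ge2$.

\noin{\rm (iii)} The structure constants need not be rational.

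\medskip
Finally, the failure is not tied to algebras built from groups.

\medskip\noin{\bf Theorem \ref{wreath}:} Let $K$ be any semisimple Hopf algebra that is not almost cocommutative, and let $r$ be a prime not dividing $\dim K$. Then $K^{\ot r}\#\C[\mathbb Z/r]$ is not Isaacs.

\section{Preliminaries}

We work over $\C$. Let $H$ be a semisimple Hopf algebra of dimension $d$, with idempotent integral $\Lambda$. Let $\Irr(H)$ be its set of irreducible characters and $R(H)\subset H^*$ their span. The algebra $R(H)$ is semisimple, and it is commutative exactly when $H$ is almost cocommutative. For $x\in R(H)$ put $\tau(x)=\langle x,\Lambda\rangle$, so that $\tau(\chi_V)=\dim V^H$. If $\chi^*$ denotes the dual of $\chi$, the orthogonality of characters reads
\begin{equation}\label{expand}
x=\sum_{\chi\in\Irr(H)}\tau(x\chi^*)\,\chi .
\end{equation}

Let $F_j$ run over the central primitive idempotents of $R(H)$. Choose a primitive idempotent $f_j\in F_jR(H)$ and put $m_j=\dim f_jR(H)$. Following \cite{cw}, the {\bf conjugacy class} $\mathfrak C_j$, its dimension $n_j$, the {\bf class sum} $C_j$ and the {\bf normalized class sum} $\eta_j$ are
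$$\mathfrak C_j=\Lambda\leftharpoonup f_jH^*,\qquad n_j=\dim\mathfrak C_j,\qquad C_j=\Lambda\leftharpoonup dF_j,\qquad \eta_j=C_j/n_j.$$
The element $C_j$ is central in $H$, and $n_j$ divides $d$ by the class equation \cite{k,z}. By \cite[Theorem 2.1]{cw}, the map $x\mapsto\langle x,\eta_j\rangle$ is the irreducible character of $R(H)$ belonging to $F_j$. The entries $\langle\chi,\eta_j\rangle$ of the character table are algebraic integers \cite[Corollary 2.3]{cw}.

On the simple module with character $\chi$, the class sum $C_j$ acts by the scalar
\begin{equation}\label{omega}
\omega_\chi(C_j)=\frac{d\,\tau(F_j\chi)}{\chi(1)}=\frac{n_j\langle\chi,\eta_j\rangle}{\chi(1)} .
\end{equation}
For the trivial character this is $n_jm_j$.

\begin{definition}
$H$ is {\bf Isaacs} if all the numbers $\omega_\chi(C_j)$ are algebraic integers.
\end{definition}

Quasitriangular semisimple Hopf algebras are Isaacs by \cite[Proposition 5.2]{eno}. Burnside's classical argument gives the following.

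\begin{lemma}\label{burnside}
Let $H$ be almost cocommutative and Isaacs. If $\chi(1)$ and $n_j$ are coprime, then $\langle\chi,\eta_j\rangle/\chi(1)$ is zero or a root of unity.
\end{lemma}
\begin{proof}
The number is an algebraic integer, by \eqref{omega} and B\'ezout's identity. The Galois group permutes the one-dimensional characters of $R(H)$, so by \cite[Theorem 2.8]{cw} all its conjugates have absolute value at most $1$. Now apply Kronecker's theorem.
\end{proof}

By \cite[Theorem 3.5]{cw}, the second alternative means that $\mathfrak C_j$ lies in one of the generalized left kernels of the module. We call the conclusion of Lemma \ref{burnside} {\bf Burnside's lemma} for $H$.

\medskip
If $H$ is almost cocommutative, the class sums form a basis of its center. The {\bf structure constants} are then defined by $C_iC_j=\sum_lc_{ij}^lC_l$. The following upper bounds are known.

\begin{proposition}\label{upper}
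If $H$ is almost cocommutative, then $d\,\omega_\chi(C_j)$ and $d^2c_{ij}^l$ are algebraic integers.
\end{proposition}
\begin{proof}
It is proved in \cite[\S 5]{eno} that a spherical fusion category with commutative fusion ring is $1$-Isaacs. For $H$-modules this says that all the numbers $d\langle\chi,\eta_j\rangle/\chi(1)$ are algebraic integers. The first claim follows from \eqref{omega}.

By \eqref{expand} and \eqref{omega} we have $F_l=\frac{n_l}d\sum_\chi\langle\chi^*,\eta_l\rangle\chi$. Also $\langle F_l,C_j\rangle=\delta_{lj}n_l$. Pairing $F_l$ with $C_iC_j$ therefore gives
$$c_{ij}^l=\frac{n_in_j}{d}\sum_\chi\frac{\langle\chi,\eta_i\rangle\langle\chi,\eta_j\rangle\langle\chi^*,\eta_l\rangle}{\chi(1)},$$
and the second claim follows.
\end{proof}

\section{Class sums of smash products}

Let a finite abelian group $A$ act by automorphisms on a finite group $\Gamma$. Let $H(\Gamma,A)=\C^\Gamma\#\C A$ be the smash product, with the tensor product coalgebra structure. It is a semisimple Hopf algebra of dimension $|\Gamma||A|$. Its modules are the $\Gamma$-graded spaces $V=\bigoplus_gV_g$ with an action of $A$ such that $fV_g=V_{f\cdot g}$.

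The simple modules correspond to pairs $(O,\pi)$, where $O$ is an $A$-orbit in $\Gamma$ and $\pi$ is a linear character of the common stabilizer $A_O$ of the points of $O$. Such a module has one-dimensional components in the degrees $g\in O$, and $A_O$ acts on them by $\pi$. Its character $\chi_{O,\pi}$ has degree $|O|$.

For $y\in\C\Gamma$ let $y[g]$ be the coefficient of $g$ in $y$. For $f\in A$, the fixed subgroup $\Gamma_f$ is $A$-stable, and we define a linear map
$$\Phi_f:R(H(\Gamma,A))\longrightarrow(\C\Gamma_f)^A,\qquad \Phi_f(\chi_V)=\sum_{g\in\Gamma_f}\Tr(f|V_g)\,g .$$
The next lemma is the familiar description of the Grothendieck ring of equivariant bundles (compare \cite{w}).

\begin{lemma}\label{phi}
The maps $\Phi_f$ define an algebra isomorphism from $R(H(\Gamma,A))$ onto $\bigoplus_{f\in A}(\C\Gamma_f)^A$. Moreover,
$$\tau(x)=\frac1{|A|}\sum_{f\in A}\Phi_f(x)[1].$$
\end{lemma}
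\begin{proof}
The element $f$ permutes the summands $V_g\ot W_h$ of $V\ot W$. Only those with $g,h\in\Gamma_f$ contribute to a trace, so $\Phi_f$ is multiplicative. We have
\begin{equation}\label{phisimple}
\Phi_f(\chi_{O,\pi})=\begin{cases}\pi(f)\sum_{g\in O}g&\text{if } f\in A_O,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The sums $\sum_{g\in O}g$ with $f\in A_O$ form a basis of $(\C\Gamma_f)^A$. Bijectivity thus follows from the invertibility of the character table of each $A_O$. The invariants of a module $V$ are $(V_1)^A$, which gives the formula for $\tau$.
\end{proof}

Hence the class sums are indexed by pairs $(f,E)$, where $f\in A$ and $E$ is a central primitive idempotent of $(\C\Gamma_f)^A$. We denote them by $C_{f,E}$.

\begin{proposition}\label{formula}
Let $\chi=\chi_{O,\pi}$ and $g\in O$. Then
$$\omega_\chi(C_{f,E})=\begin{cases}\pi(f)\,|\Gamma|\,E[g^{-1}]&\text{if } f\in A_O,\\ 0&\text{otherwise.}\end{cases}$$
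In particular, $H(\Gamma,A)$ is Isaacs if and only if the coefficients of $|\Gamma|E$ are algebraic integers for every pair $(f,E)$.
\end{proposition}
\begin{proof}
By \eqref{omega} and Lemma \ref{phi},
$$\omega_\chi(C_{f,E})=\frac{|\Gamma|}{|O|}\,\bigl(E\,\Phi_f(\chi)\bigr)[1].$$
Now use \eqref{phisimple}. Since $E$ is $A$-invariant, $E[g^{-1}]$ is the same for all $g\in O$.
\end{proof}

When $(\C\Gamma)^A$ is commutative, the numbers $|\Gamma|E[g^{-1}]$ for $f=1$ are the dual eigenvalues of an association scheme. Such numbers are well known not to be integral in general \cite{bi}, and this is the source of our examples.

Let $[\Gamma,f]$ denote the normal subgroup generated by the elements $g^{-1}(f\cdot g)$.

\begin{theorem}\label{criterion}
Assume that $|\Gamma|$ and $|A|$ are coprime. Then the following are equivalent:

\noin{\rm (i)} $H(\Gamma,A)$ is Isaacs.

\noin{\rm (ii)} Whenever $f\in A$ fixes an irreducible character $\theta$ of $\Gamma$, we have $[\Gamma,f]\subset\ker\theta$.

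\noin{\rm (iii)} $[\Gamma,f]\cap\Gamma_f=1$ for all $f\in A$.
\end{theorem}
\begin{proof}
For an irreducible character $\theta$ of $\Gamma$, let $W_\theta$ be its module, $e_\theta\in\C\Gamma$ its central idempotent and $A_\theta$ its stabilizer. Since $A$ permutes the simple factors of $\C\Gamma$, we have
\begin{equation}\label{blocks}
(\C\Gamma)^A\cong\bigoplus_\theta\End(W_\theta)^{A_\theta},
\end{equation}
where $\theta$ runs over representatives of the $A$-orbits.

\medskip
(i)$\Rightarrow$(ii). Fix $\theta$. We must show that $A_\theta$ acts trivially on $\Gamma/\ker\theta$. It suffices to treat an element $f\in A_\theta$ whose order is a power of a prime $r$ dividing $|A|$.

By coprimality, $W=W_\theta$ extends to a representation of $\Gamma\rtimes A_\theta$ \cite[Corollary 8.16]{is}. Let $P_\beta$ be the projections onto the eigenspaces of $A_\theta$, where $\beta$ runs over the linear characters occurring in $W$. These are the central primitive idempotents of $\End(W)^{A_\theta}$. By \eqref{blocks}, each $P_\beta$ is the action of a central primitive idempotent $E_\beta$ of $(\C\Gamma)^A$.

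Realize the representation and the $E_\beta$ over a number field containing the values of all $\beta$. Let $\Oo$ be the localization of its ring of integers at a prime $\mathfrak r$ above $r$, and let $L$ be a $\Gamma$-stable full $\Oo$-lattice in the representation. Since $|\Gamma|$ is a unit in $\Oo$, Proposition \ref{formula} gives $E_\beta\in\Oo\Gamma$. So every $P_\beta$ preserves $L$. On $W$ we have
$$f-1=\sum_\beta(\beta(f)-1)P_\beta .$$
Each $\beta(f)$ is a root of unity of $r$-power order, and hence $\beta(f)-1\in\mathfrak r$. Therefore $f$ preserves $L$ and acts trivially on $L/\mathfrak rL$.

It follows that for $g\in\Gamma$ the operator $u$ given by $g^{-1}(f\cdot g)$ is trivial on $L/\mathfrak rL$. Its order $m$ is prime to $r$, so $1+u+\dots+u^{m-1}$ is invertible on $L$. As $u^m=1$, we get $u=1$.

\medskip
(ii)$\Leftrightarrow$(iii). Fix $f$ and put $N=[\Gamma,f]$. Coprimality gives $\Gamma=N\Gamma_f$, so $\Gamma/N\cong\Gamma_f/(N\cap\Gamma_f)$. Every irreducible character of $\Gamma/N$ is fixed by $f$. By the Glauberman correspondence \cite[Theorem 13.1]{is}, the number of irreducible characters of $\Gamma$ fixed by $f$ equals the number of irreducible characters of $\Gamma_f$. Thus (ii) holds for $f$ exactly when $\Gamma_f$ and $\Gamma_f/(N\cap\Gamma_f)$ have equally many irreducible characters. This means that $N\cap\Gamma_f=1$.

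\medskip
(iii)$\Rightarrow$(i). Condition (iii) passes to every $A$-stable subgroup of $\Gamma$. Hence (ii) holds for each of the groups $\Gamma_f$. In the decomposition \eqref{blocks} for $\Gamma_f$, the group $A_\theta$ therefore acts trivially on $\End(W_\theta)$. So every central primitive idempotent $E$ of $(\C\Gamma_f)^A$ is a sum of idempotents $e_\theta$ of $\C\Gamma_f$. The coefficients of $|\Gamma|E$ are then algebraic integers, and Proposition \ref{formula} applies.
\end{proof}

\begin{coro}
Assume that $|\Gamma|$ and $|A|$ are coprime and that $H(\Gamma,A)$ is Isaacs. Then $[\Gamma,f]$ is nilpotent for every $f\in A$ of prime order.
\end{coro}
\begin{proof}
By Theorem \ref{criterion}, $f$ fixes only the identity in $[\Gamma,f]$. A finite group with a fixed-point-free automorphism of prime order is nilpotent \cite{t}.
\end{proof}

\section{An almost cocommutative family}

Let $\ell$ be an odd prime and $\delta\in\F_\ell$ a non-square. Write $\F_{\ell^2}=\F_\ell(\iota)$ with $\iota^2=\delta$, and let $v\mapsto\bar v$ be the conjugation. Put
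$$N(v)=v\bar v,\qquad T(v)=v+\bar v,\qquad \{v,u\}=T(\iota\bar vu).$$
The form $\{\,,\}$ is alternating. Let $\Gamma=\F_{\ell^2}\times\F_\ell$ be the Heisenberg group, with product
$$(v,z)(u,z')=(v+u,\;z+z'+\{v,u\}).$$
The cyclic group $A=\{f\in\F_{\ell^2}\,|\,N(f)=1\}$ has order $\ell+1$ and acts by $f\cdot(v,z)=(fv,z)$. We set
$$H_\ell=H(\Gamma,A),\qquad \dim H_\ell=\ell^3(\ell+1).$$

We also use the cyclic group $P=\F_{\ell^2}^\times/\F_\ell^\times$, of order $\ell+1$. We identify it with $\F_\ell\cup\{\infty\}$, where $s\in\F_\ell$ stands for the class of $s+\iota$ and $\infty$ is the identity. The product is
$$s*t=\frac{st+\delta}{s+t}\quad(s+t\ne0),\qquad s*(-s)=\infty .$$

For $a\in\F_\ell$ put $\psi_a(z)=e^{2\pi iaz/\ell}$ and $e_a=\frac1\ell\sum_z\psi_a(-z)(0,z)$. The $e_a$ are $A$-invariant central idempotents of $\C\Gamma$ with sum $1$. Fix $a\ne0$. The elements $x_v=(v,0)e_a$ form a basis of $e_a\C\Gamma$, and $x_vx_u=\psi_a(\{v,u\})x_{v+u}$. Define
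$$w_\infty=e_a,\qquad w_s=-\frac1\ell\sum_v\psi_a(sN(v))\,x_v\quad(s\in\F_\ell).$$
These are the operators of the Weil representation on a non-split torus (see \cite{g}). We verify directly what we need.

\begin{lemma}\label{weil}
For $a\ne0$ the algebra $(e_a\C\Gamma)^A$ is commutative. Its primitive idempotents are
$$E_{a,\beta}=\frac1{\ell+1}\sum_{s\in P}\beta(s)w_s,$$
where $\beta$ runs over the non-trivial characters of $P$.
\end{lemma}
\begin{proof}
The $A$-orbits on $\F_{\ell^2}$ are the $\ell$ fibers of $N$. By Fourier inversion on $\F_\ell$, the $w_s$ with $s\in\F_\ell$ form a basis of $(e_a\C\Gamma)^A$, and $\sum_{s\in P}w_s=0$.

For $s,t\in\F_\ell$ the coefficient of $x_u$ in $w_sw_t$ is
$$\frac1{\ell^2}\,\psi_a(tN(u))\sum_v\psi_a\bigl((s+t)N(v)+T(\bar v(\iota-t)u)\bigr).$$
If $s+t=0$, this is $1$ for $u=0$ and $0$ otherwise. For $c\ne0$ we have $\sum_v\psi_a(cN(v))=1-(\ell+1)=-\ell$. So if $s+t\ne0$, completing the square turns the coefficient into
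$$-\frac1\ell\,\psi_a\Bigl(\Bigl(t-\frac{t^2-\delta}{s+t}\Bigr)N(u)\Bigr)=-\frac1\ell\,\psi_a\bigl((s*t)N(u)\bigr).$$
Thus $w_sw_t=w_{s*t}$ in all cases. It follows that $(e_a\C\Gamma)^A$ is the quotient of $\C P$ by the line spanned by the sum of all elements of $P$.
\end{proof}

Write $C(a,\beta)$ for the class sum $C_{1,E_{a,\beta}}$, and $\eta(a,\beta)$ for its normalization.

\begin{theorem}\label{heis}
The Hopf algebra $H_\ell$ is almost cocommutative. Let $a\ne0$, and let $\beta,\gamma$ be non-trivial characters of $P$.

\noin{\rm (i)} The conjugacy class belonging to $C(a,\beta)$ has dimension $\ell$.

\noin{\rm (ii)} If $v\ne0$, the irreducible character $\chi$ supported on the orbit of $(v,z)$ has degree $\ell+1$, and
$$\langle\chi,\eta(a,\beta)\rangle=-\psi_a(z)\sum_{s\in\F_\ell}\beta(s)\psi_a(sN(v)).$$

\noin{\rm (iii)} For $y\in\F_\ell$ put $h(y)=\sum_{s+t=2y}(1-\beta(s))(1-\gamma(t))$, where $s,t\in\F_\ell$. Then
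$$C(1,\beta)\,C(1,\gamma)=\sum_{\alpha\ne1}c^\alpha\,C(2,\alpha),\qquad c^\alpha=-\frac{\ell}{(\ell+1)^2}\sum_{y\in\F_\ell}h(y)\overline{\alpha(y)} .$$
\end{theorem}
\begin{proof}
For $f\ne1$ the group $\Gamma_f=\{(0,z)\}$ is abelian. The algebra $e_0\C\Gamma$ is commutative as well. Lemmas \ref{phi} and \ref{weil} now show that $R(H_\ell)$ is commutative.

Since $w_\infty=-\sum_{s\in\F_\ell}w_s$, the coefficient of $x_v$ in $E_{a,\beta}$ is
$$\frac1{\ell(\ell+1)}\sum_{s\in\F_\ell}(1-\beta(s))\psi_a(sN(v)).$$
Also $(v,z)^{-1}=(-v,-z)$ has coefficient $\psi_a(z)/\ell$ in $x_{-v}$. Let $\chi$ be any irreducible character supported on the orbit of $(v,z)$, where $v=0$ is allowed. Proposition \ref{formula} gives
\begin{equation}\label{heisomega}
\omega_\chi(C(a,\beta))=\frac{\ell}{\ell+1}\,\psi_a(z)\sum_{s\in\F_\ell}(1-\beta(s))\psi_a(sN(v)).
\end{equation}

(i) We have $\sum_{s\in\F_\ell}\beta(s)=-1$. So for the trivial character the value of \eqref{heisomega} is $\ell$, and this value is the dimension of the class.

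(ii) The group $A$ acts freely on the orbit, and $\sum_s\psi_a(sN(v))=0$. Now compare \eqref{heisomega} with \eqref{omega}.

(iii) By \eqref{heisomega},
$$\omega_\chi\bigl(C(1,\beta)C(1,\gamma)\bigr)=\frac{\ell^2}{(\ell+1)^2}\,\psi_2(z)\sum_{y\in\F_\ell}h(y)\psi_2(yN(v)).$$
Put $h(\infty)=0$ and expand $h=\sum_\alpha h_\alpha\alpha$ in the characters of $P$, so that $h_\alpha=\frac1{\ell+1}\sum_yh(y)\overline{\alpha(y)}$. Then $\sum_\alpha h_\alpha=0$, and hence $h=-\sum_{\alpha\ne1}h_\alpha(1-\alpha)$. Substituting this and using \eqref{heisomega} with $a=2$, we see that the two sides of (iii) act by the same scalar on every simple module.
\end{proof}

\section{Applications}

We begin with a small example, the counterpart of $H_\ell$ for $\ell=2$.

\begin{theorem}\label{small}
There is an almost cocommutative semisimple Hopf algebra of dimension $24$ with an irreducible character of degree $3$ that takes the value $\sqrt{-3}$ on a conjugacy class of dimension $2$. It is not Isaacs, and Burnside's lemma fails for it.
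\end{theorem}
\begin{proof}
Let $\Gamma$ be the quaternion group, with central involution $z$, and let $A=\mathbb Z/3$ permute $\mathbf i,\mathbf j,\mathbf k$ cyclically. Put $X=\mathbf i+\mathbf j+\mathbf k\in\C\Gamma$. The algebra $(\C\Gamma)^A$ has basis $1,z,X,zX$, so it is commutative. For $f\ne1$ we have $\Gamma_f=\{1,z\}$. By Lemma \ref{phi}, $H(\Gamma,A)$ is almost cocommutative.

The quaternion relations give $X^2=3z+(1+z)X$. Hence
$$E=\frac{1-z}4\Bigl(1+\frac X{\sqrt{-3}}\Bigr)$$
is a primitive idempotent of $(\C\Gamma)^A$. By Proposition \ref{formula}, the class belonging to $C_{1,E}$ has dimension $8E[1]=2$. For the character $\chi$ of degree $3$ supported on $\{\mathbf i,\mathbf j,\mathbf k\}$ we get
$$\omega_\chi(C_{1,E})=8E[z\mathbf i]=\frac{2\sqrt{-3}}3,$$
which is not an algebraic integer. By \eqref{omega} the entry of the character table is $\sqrt{-3}$. Its absolute value is neither $0$ nor $3$.
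\end{proof}

Next we show that the full $p$-part of the dimension can occur in a denominator, for every prime $p$.

\begin{proposition}\label{everyprime}
Let $p$ be a prime and $b\ge1$. Let $\nu$ be a valuation of $\overline{\mathbb Q}$ with $\nu(p)=1$. There are an odd prime $\ell$, a character $\chi\in\Irr(H_\ell)$ and a class sum $C$ of $H_\ell$ such that
$$\nu(\dim H_\ell)=b,\qquad \nu(\omega_\chi(C))=-b.$$
\end{proposition}
\begin{proof}
By Dirichlet's theorem there is a prime $\ell>p^b$ with $\ell\equiv p^b-1\pmod{p^{b+1}}$. Then $\nu(\dim H_\ell)=\nu(\ell+1)=b$, and $\ell+1$ is not a power of $p$. Choose a non-trivial character $\beta$ of $P$ of order prime to $p$.

The reduction of $\beta$ to the residue field of $\nu$ is still non-trivial. It is not constant on $\F_\ell=P\setminus\{\infty\}$. Indeed, there are $s,t\in\F_\ell$ with $s*t\in\F_\ell$, so a constant value $c$ would satisfy $c^2=c$ and hence be $1$. As $\nu(\ell)=0$, Fourier inversion gives some $y\in\F_\ell^\times$ with
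$$\nu\Bigl(\sum_{s\in\F_\ell}\beta(s)\psi_1(sy)\Bigr)=0.$$
Choose $v$ with $N(v)=y$, and let $\chi$ be supported on the orbit of $(v,0)$. By Theorem \ref{heis}, $\nu(\langle\chi,\eta(1,\beta)\rangle)=0$. Since
$$\omega_\chi(C(1,\beta))=\frac{\ell}{\ell+1}\langle\chi,\eta(1,\beta)\rangle,$$
the result follows.
\end{proof}

\begin{theorem}\label{sharp}
Let $s\ge0$ be rational, and let $H$ range over all almost cocommutative semisimple Hopf algebras, with $d=\dim H$.

\noin{\rm (i)} The numbers $d^s\omega_\chi(C_j)$ are always algebraic integers if and only if $s\ge1$.

\noin{\rm (ii)} The numbers $d^sc_{ij}^l$ are always algebraic integers if and only if $s\ge2$.

\noin{\rm (iii)} The numbers $c_{ij}^l$ need not be rational.
\end{theorem}
\begin{proof}
Sufficiency in (i) and (ii) is Proposition \ref{upper}. Necessity in (i) is Proposition \ref{everyprime}.

For the rest we apply Theorem \ref{heis}(iii), with $\beta=\gamma$ the character of $P$ of order $2$. Its value at $y\in\F_\ell$ is the Legendre symbol of $y^2-\delta$. If $D\subset\F_\ell$ is the set where this value is $-1$, then $h(y)$ is $4$ times the number of pairs in $D\times D$ with sum $2y$.

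\medskip
(ii) Take $\ell=5$ and $\delta=2$. Then $D=\{0,2,3\}$, and
$$h(0)=12,\qquad h(\pm1)=8,\qquad h(\pm2)=4.$$
Hence
$$c^\beta=-\frac5{36}(-12+16-8)=\frac59 .$$
The dimension of $H_5$ is $750=2\cdot3\cdot5^3$. So $750^sc^\beta$ is not an algebraic integer if $s<2$.

\medskip
(iii) Take $\ell=7$ and $\delta=-1$. Then $D=\{2,3,4,5\}$, and
$$h(0)=16,\qquad h(\pm1)=8,\qquad h(\pm2)=4,\qquad h(\pm3)=12.$$
The first four powers of $2$ in $P$ are $2,-1,-3,0$, and the inverse of $y$ is $-y$. So $2$ generates $P$. For the character $\alpha$ with $\alpha(2)=e^{\pi i/4}$ we obtain
$$c^\alpha=-\frac7{64}\bigl(-16+4\sqrt2-12\sqrt2\bigr)=\frac{7(2+\sqrt2)}8 .$$
\end{proof}

\begin{rema}
In the terminology of \cite{eno}, $H$ is $s$-Isaacs if all the numbers $d^sn_j^{1-s}\langle\chi,\eta_j\rangle/\chi(1)$ are algebraic integers. In Proposition \ref{everyprime} the dimension of the class is prime to $p$. Those Hopf algebras are therefore $1$-Isaacs, but not $s$-Isaacs for any $s<1$.
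\end{rema}

The last application starts from an arbitrary Hopf algebra with non-commutative character algebra.

\begin{theorem}\label{wreath}
Let $K$ be a semisimple Hopf algebra that is not almost cocommutative, and let $r$ be a prime not dividing $\dim K$. Let $A=\mathbb Z/r$ permute the factors of $B=K^{\ot r}$ cyclically. Then $H=B\#\C A$ is not Isaacs.
\end{theorem}
\begin{proof}
We first express some of the numbers \eqref{omega} in terms of $B$. Restriction is an algebra map from $R(H)$ onto $R(B)^A$. For an $H$-module $V$, both $V\ot\C A$ and $\C A\ot V$ are isomorphic to $\Ind\Res V$. Hence $\kappa=\frac1r\chi_{\C A}$ is a central idempotent of $R(H)$, and restriction identifies $\kappa R(H)$ with $R(B)^A$. By Frobenius reciprocity, $\tau_H(\kappa x)=\frac1r\tau_B(\Res x)$.

Let $E$ be a central primitive idempotent of $R(B)^A$, and let $C$ be the corresponding class sum of $H$. Let $\phi\in\Irr(B)$, and choose $\chi\in\Irr(H)$ whose restriction contains $\phi$. This restriction is a sum of $A$-conjugates of $\phi$, so \eqref{omega} gives
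$$\omega_\chi(C)=\frac{\dim B\cdot\tau_B(E\phi)}{\phi(1)}.$$
Assume that $H$ is Isaacs. Then
\begin{equation}\label{need}
\dim B\cdot\tau_B(E\phi)\ \text{ is an algebraic integer for all }\phi\in\Irr(B).
\end{equation}

Now let $\rho:R(K)\to\End(W)$ be irreducible with $\dim W\ge2$. Identify $\End(W)$ with the corresponding simple factor of $R(K)$. Let $n$ be the dimension of the associated conjugacy class. It divides $\dim K$, so it is prime to $r$. By \eqref{omega}, the form $\tau_K$ equals $\frac n{\dim K}\Tr$ on this factor.

Realize $\rho$ over a number field, and let $\Oo$ be the localization of its ring of integers at a prime above $r$. Choose a basis $u_1,u_2,\dots$ of $W$ in which all irreducible characters of $K$ act by matrices over $\Oo$. By \eqref{expand}, the matrix units of $\End(W)$ are
$$e_{ab}=\frac n{\dim K}\sum_{\psi\in\Irr(K)}\rho(\psi^*)_{ba}\,\psi ,$$
so they lie in the $\Oo$-span of $\Irr(K)$. Hence
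$$x=e_{12}\ot e_{21}\ot e_{11}^{\ot(r-2)}$$
lies in the $\Oo$-span of $\Irr(B)$.

On the simple factor $\End(W^{\ot r})$ of $R(B)$, the group $A$ acts by conjugation with the powers of the cyclic shift $\sigma$. Therefore $E=\frac1r\sum_{i=0}^{r-1}\sigma^i$ is a central primitive idempotent of $R(B)^A$. The operator $x$ sends $u_2\ot u_1\ot u_1^{\ot(r-2)}$ to $u_1\ot u_2\ot u_1^{\ot(r-2)}$ and kills the other basis vectors. So $\Tr(\sigma^ix)$ is $1$ for exactly one $i$, and $0$ for the others. We conclude that
$$\dim B\cdot\tau_B(Ex)=n^r\Tr(Ex)=\frac{n^r}r\notin\Oo ,$$
which contradicts \eqref{need}.
\end{proof}

\end{document}
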